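\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\alc}{\alpha_c}
\newcommand{\Tsg}{T_{\rm SG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}

\title{Glass phases and exact retrieval region of the spherical\\
Hopfield model with structured patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical Hopfield model for patterns with internal pair structure is
treated without replicas. Its free energy is established at all temperatures
and loads. The support of the order parameter is proven to be an interval plus
at most one point, which leaves four types of phase. All four occur, including
a one-step phase and a mixed phase that the replica analysis did not find.
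Above an explicit strength of the structure, the glass transition is
discontinuous and moves to a higher temperature. When pattern and structure
are not too strongly coupled, the storage capacity is obtained exactly at
every temperature: replica symmetry breaking does not change it. For some
couplings, memories exist only at intermediate temperatures.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hopfield network \cite{Hop} stores patterns as minima of an energy. Amit,
Gutfreund and Sompolinsky \cite{AGS} analyzed it with the methods of spin glass
theory, and found that a number of patterns proportional to the number of
neurons can be retrieved. Their capacity rests on replica symmetry, which fails
at low temperature. How symmetry breaking moves the border of the retrieval
region is still studied numerically \cite{Num}.

Spherical spins make such questions more tractable. The free energy of
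spherical spin glasses is given by the functional of Crisanti and Sommers
\cite{CS}, as was proven by Talagrand \cite{Tal}. Nieuwenhuizen found an
explicit solution with full replica symmetry breaking \cite{N95}. Crisanti and
Leuzzi showed that the $2+p$ model also has a one-step phase and a mixed phase
\cite{CL}. Rigorous restrictions on the order parameter of such Gaussian models
were derived in \cite{JT,AZ}. A spherical Hopfield model was introduced by
Boll\'e et al.\ \cite{Bol}; it needs a quartic term for retrieval, and it is
replica symmetric.

Hopfield energies are not Gaussian. They become so when hidden units are added,
but the covariance is then not convex. Chen and Mourrat recently removed this
obstacle for spherical spins \cite{CM}, and Chen, Issa and Mourrat \cite{CIM}
put the result in the Crisanti--Sommers form of Bates and Sohn \cite{BS}. The
free energy of the Ising Hopfield model has also been identified
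\cite{CCM,Ali}. These formulas do not by themselves tell which phases occur, or
where retrieval is possible.

\subsection{Patterns with internal structure}

Nieuwenhuizen \cite{N26}, to be called ``ref.~N'', gave each pattern of the
spherical model a random pair structure. He derived the free energy with
replicas, and a self-consistent equation for the Parisi function $x(q)$. An
expansion in small overlaps gave a continuous transition to full replica
symmetry breaking. A capacity was computed in the replica symmetric phase, at
zero temperature and for one value of the structure coupling. The full phase
diagram was left open. Related landscapes, made of sums of squared Gaussian
functions, were studied with replicas by Kent-Dobias \cite{KD}.

We prove four results for the model of ref.~N.
\begin{enumerate}
\item The replica functional, maximized over all $x(q)$, is the true free
energy. Condensation on several patterns does not lower it
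(Theorem~\ref{T1}).
\item For all parameters, the support of the order parameter has at most one
gap, and this gap ends at the largest overlap (Theorem~\ref{T2}).
\item The transition found in ref.~N takes place only for structure couplings
up to an explicit value $v_*$. Above it, a one-step phase is entered
discontinuously. A mixed phase separates the two glasses (Theorem~\ref{T3}).
\item An explicit inequality is necessary and sufficient for retrieval at any
temperature, provided that the coupling $w_4$ between pattern and structure is
below an explicit bound (Theorem~\ref{T4}).
\end{enumerate}
The first result builds on \cite{CM,CIM}, our only non-classical input. The
other three require new arguments. The sign rules of \cite{CL,JT} concern a
given covariance function, whereas here the effective covariance depends on the
unknown $x(q)$.

\subsection{Setup}

Section 2 defines the model and states its free energy. Section 3 determines
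the shape of $x(q)$. Section 4 treats the phases without retrieval, and section
5 the retrieval region. We end with a discussion. Appendix A derives the free
energy, and Appendix B proves an inequality needed in section 5.

\section{The model and its free energy}

\subsection{The Hamiltonian}

The spins obey $\sum_{i=1}^N\sigma_i^2=N$, and $\d\sigma$ is the uniform
probability measure on this sphere. There are $p$ patterns, of which $p_c$ have
structure, with $p/N\to\alpha$, $p_c/N\to\alc$ and $0<\alc\le\alpha$. In terms
of independent standard Gaussians $\xi_i^\mu$ and $\xi_{ij}^\mu$, the
magnetizations and correlations are
\begin{equation}
m_\mu=\frac1N\sum_i\xi_i^\mu\sigma_i\quad(\mu\le p),\qquad
c_\mu=\frac1{N^{3/2}}\sum_{i,j}\xi_{ij}^\mu\sigma_i\sigma_j\quad(\mu\le p_c),
\end{equation}
with $c_\mu=0$ for $\mu>p_c$. In units $u_2=1$, the Hamiltonian of ref.~N is
\begin{equation}\label{H}
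H=-N\sum_{\mu=1}^p\Big[\frac{m_\mu^2}2+\frac{v_2c_\mu^2}2+W(m_\mu,c_\mu)\Big],
\qquad W(m,c)=\frac{u_4}4m^4+\frac{v_4}4c^4+\frac{w_4}2m^2c^2 .
\end{equation}
We take $v_2>0$ and $u_4,v_4,w_4\ge0$, and set $T_2=T/v_2$.

\subsection{The mean field equations}

Let $x(q)$ be the distribution function of a probability measure with compact
support in $[0,1)$. We call this set the support of $x$, and denote its
smallest and largest points by $q_0$ and $q_d$. As in ref.~N,
\begin{equation}
I_1(q)=\int_q^1x(u)\,\d u,\quad I_2(q)=\int_q^12u\,x(u)\,\d u,\quad
J_1=T-I_1,\quad J_2=T_2-I_2 .
\end{equation}
The function $x$ is \emph{admissible} if $J_1(0)>0$ and $J_2(0)>0$. For such
$x$ and for fields $h=(h_1,h_2)\in\mathbb R^2$ we define
\begin{equation}\label{S}
S[x]=\int_0^1\Big[\frac1{I_1}-\frac1{1-q}+\frac\alpha{J_1}
+\frac{2\alc q}{J_2}\Big]\d q,\qquad
P_h[x]=S[x]+h_1^2I_1(0)+h_2^2I_2(0).
\end{equation}
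The first variation is $\delta P_h=\int_0^1Z\,\delta x\,\d q$, where
\begin{align}
Z(q)&=h_1^2+2h_2^2q+\int_0^q\Big(\frac\alpha{J_1^2}-\frac1{I_1^2}\Big)\d u
+2\alc q\,r(q),\qquad r(q)=\int_0^q\frac{2u\,\d u}{J_2^2},\label{Z}\\
Z'(q)&=2h_2^2+\frac\alpha{J_1^2}-\frac1{I_1^2}+2\alc r
+\frac{4\alc q^2}{J_2^2},\label{Z1}\\
Z''(q)&=\frac{12\alc q}{J_2^2}
-2x\Big(\frac1{I_1^3}+\frac\alpha{J_1^3}+\frac{8\alc q^3}{J_2^3}\Big).
\label{Z2}
\end{align}
The function $Z'$ is locally Lipschitz, and (\ref{Z2}) is its right derivative.
We put $G(q)=\int_0^qZ$. The following is the analogue of Talagrand's
optimality criterion \cite{Tal}.

\begin{lemma}\label{L1}
$P_h$ has a unique minimizer $x_h$. It is weakly continuous in $(h,T,v_2)$, and
its $J_1(0)$, $J_2(0)$ and $1-q_d$ are locally bounded away from zero. An
admissible $x$ equals $x_h$ if and only if every point of its support maximizes
$G$ on $[0,1)$. On the support of $x_h$ one has $Z=0$ and $Z'\le0$. Finally,
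$q_0=0$ if and only if $h_1=0$.
\end{lemma}

\begin{proof}
The $I_i$ are linear in $x$, so $P_h$ is strictly convex. Since $I_1\le1-q$,
$J_1'\le1$ and $J_2'\le2q$,
\[
P_h\ge\alpha\log\frac T{J_1(0)}+\alc\log\frac{T_2}{J_2(0)} .
\]
Hence $J_1(0)$ and $J_2(0)$ are bounded below on sublevel sets. By weak
compactness there is a minimizer among the $x$ with $q_d\le\hat q$, for any
$\hat q$ close to 1. As $\delta P_h=-\int G\,\d(\delta x)$, its support consists
of maximizers of $G$ on $[0,\hat q]$.

For this minimizer $Z(q)\le L-q/(1-q)$, where $L$ is independent of $\hat q$
and locally uniform in the parameters. So $q_d\le L/(1+L)$, and the restriction
is inactive for large $\hat q$. Convexity now gives the criterion and
uniqueness. Continuity follows from compactness and uniqueness.

At an interior maximum of $G$ one has $Z=0$ and $Z'\le0$. If $h_1\ne0$, then
$Z(0)>0$, so $q_0>0$. If $h_1=0$, then $Z(0)=0$. In that case $q_0>0$ is
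impossible: $Z$ would be strictly convex on $[0,q_0]$ and vanish at both ends,
giving $Z'(q_0)>0$. Thus $0$ maximizes $G$, and $Z'(0)\le0$.
\end{proof}

\subsection{The free energy}

Let $\cD=\{(m,c):m^2+c^2/2<1\}$ and
\begin{equation}\label{f}
f(m,c)=-\frac{m^2}2-\frac{v_2c^2}2-W(m,c)
+\frac T2\sup_{x\ \rm admissible}
\Big\{\frac{m^2}{I_1(0)}+\frac{c^2}{I_2(0)}-S[x]\Big\}.
\end{equation}
Without the supremum, this is the replica functional of ref.~N. Let
$B_\eps(m,c)$ be the set of configurations with $|m_1-m|<\eps$, $|c_1-c|<\eps$,
and $|m_\mu|,|c_\mu|<\eps$ for all $\mu\ge2$.

\begin{theorem}\label{T1}
Let $T>0$.
\begin{enumerate}
\item[(a)] $f$ is finite exactly on $\cD$, and diverges at its boundary. In
$\cD$ the supremum is attained. The maximizers are the admissible $x$ with
$x=x_h$ for $h=(m/I_1(0),\,c/I_2(0))$.
\item[(b)] For $(m,c)\in\cD$, almost surely,
$-\frac TN\log\int_{B_\eps(m,c)}e^{-H/T}\d\sigma$ tends to $f(m,c)$ when first
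$N\to\infty$ (as an upper or lower limit) and then $\eps\to0$.
\item[(c)] Almost surely, $-\frac TN\log\int e^{-H/T}\d\sigma\to\min_\cD f$.
\end{enumerate}
\end{theorem}

The proof is in Appendix A. A \emph{retrieval state} is a local minimum of $f$
with $m\ne0$. Given a maximizer $x$ at $(m,c)$, we put
\begin{equation}
K_1=\frac{J_1(0)}{I_1(0)}>0,\qquad K_2=v_2\frac{J_2(0)}{I_2(0)}>0 .
\end{equation}
Using $x$ as a trial function at another point $(\bar m,\bar c)$ gives
\begin{equation}\label{trial}
f(\bar m,\bar c)-f(m,c)\ge\frac{K_1}2(\bar m^2-m^2)+\frac{K_2}2(\bar c^2-c^2)
-W(\bar m,\bar c)+W(m,c).
\end{equation}

\section{The shape of the order parameter}

\begin{theorem}\label{T2}
For all parameters and all $h$, the support of $x_h$ is
\begin{equation}
[q_0,q_1]\cup\{q_d\},\qquad 0\le q_0\le q_1\le q_d<1 .
\end{equation}
\end{theorem}

So four types of phase are possible: replica symmetric (RS, $q_0=q_d$),
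one-step (1RSB, $q_0=q_1<q_d$), full (FRSB, $q_0<q_1=q_d$) and mixed (1-FRSB,
$q_0<q_1<q_d$). By Theorem~\ref{T1}(a) this covers every $(m,c)$, and hence
metastable states as well.

\subsection{The sign of $Z''$}

For $q>q_0$ we use the increasing variable $z=J_1(q)$, for which $\d z=x\,\d q$.
Eq.~(\ref{Z2}) reads $Z''=2x(U-V)$, with
\begin{equation}
U=\frac{2\alc q\,(3J_2-4xq^2)}{xJ_2^3},\qquad
V=\frac1{(T-z)^3}+\frac\alpha{z^3}.
\end{equation}
Where $U>0$, let $\Theta=\log(U/V)$. On an interval of constant $x$, its
derivative with respect to $z$ is
\begin{equation}\label{D}
D=\frac1{xq}-\frac{6q}{J_2}-\frac{2q}{3J_2-4xq^2}-\frac{\d\log V}{\d z}.
\end{equation}

\begin{lemma}\label{L2}
(a) On an interval where $x$ is a positive constant, the set $U>0$ is an
interval, on which $\Theta$ is strictly concave.

(b) Suppose that $x$ is constant near $q_*>q_0$, and that $U=V$ and $D<0$ at
$q_*$. Then $Z''<0$ almost everywhere on $(q_*,1)$.
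\end{lemma}

\begin{proof}
(a) Let $x=\kappa$, so that $J_2=k+\kappa q^2$ for a constant $k$. Then $U$ is a
positive multiple of $q(3k-\kappa q^2)/(k+\kappa q^2)^3$. It is positive exactly
when $k>0$ and $t=\kappa q^2/k<3$. There
\[
q^2\frac{\d^2\log U}{\d q^2}=-1-\frac{t(6+2t)}{(3-t)^2}+\frac{6t(t-1)}{(1+t)^2}.
\]
This is negative for $t\le1$. It is negative for $1<t<3$ as well, because
$6(t-1)/(1+t)^2\le3/4$ and $(6+2t)/(3-t)^2\ge2$. The function $V$ is a sum of
log-convex functions of $z$, hence log-convex, and $z$ is affine in $q$.

(b) Let $D(q_*)=-\delta$ and $z_*=J_1(q_*)$. We claim that for almost all
$q>q_*$
\begin{equation}\label{decay}
U\le Ve^{-\delta(z-z_*)} .
\end{equation}
First let $x$ be a step function on $[q_*,1)$. The factor $3J_2-4xq^2$ decreases
on the plateaus and at the jumps. Once $U\le0$, it therefore stays so. As long
as $U>0$, $D$ decreases on the plateaus by (a). At a jump, $q$, $z$ and $J_2$
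are continuous while $x$ increases. This lowers $\Theta$, and by (\ref{D}) it
also lowers $D$. Hence $D\le-\delta$ throughout, and (\ref{decay}) follows.

A general $x$ is approximated from below by nondecreasing step functions that
agree with it near $q_*$, with $J_1$ and $J_2$ continued from their values at
$q_*$. The bound passes to the limit at every continuity point of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $(a,b)$ be a gap: $a$ and $b$ belong to the support, and no point between
them does. Then $x$ is a positive constant on $(a,b)$, and Lemma~\ref{L1} gives
\begin{equation}\label{gap}
Z(a)=Z(b)=0,\qquad\int_a^bZ\,\d q=0,\qquad G\le G(a).
\end{equation}
By Lemma~\ref{L2}(a), $Z$ does not vanish identically on the gap. So $G$ has an
interior minimum below $G(a)$, and $Z$ is negative at some point and positive at
a later one. Since $Z$ vanishes at both ends, $Z'$ takes in succession a
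negative, a positive and a negative value. Hence $Z''$ is positive at some point
and negative at a later one. By the concavity of $\Theta$, there is a
$q_*\in(a,b)$ with $U=V$ and $D<0$.

Lemma~\ref{L2}(b) now makes $Z$ strictly concave on $(q_*,1)$. Together with
$Z(b)=0$ and $Z'(b)\le0$, this gives $Z<0$ on $(b,1)$. So $b=q_d$. Every gap
thus ends at $q_d$, which proves the theorem. \qed

\subsection{The continuous part}

On $(q_0,q_1)$ one has $Z=0$, so $U=V$. This is the self-consistent equation for
$x(q)$ of ref.~N. It can be reduced to a single first order equation. For
$\ell=2q/J_2$ one has $\d\ell/\d z=2/(xJ_2)-\ell^2$, so that $U=V$ becomes
\begin{equation}\label{ODE}
3\ell\,\frac{\d\ell}{\d z}+\ell^3
=\frac2{\alc}\Big[\frac1{(T-z)^3}+\frac\alpha{z^3}\Big].
\end{equation}
The rest follows by quadrature, from $\d\log J_2=\ell\,\d z$, $q=\ell J_2/2$ and
$x=\d z/\d q$. For $m=c=0$, the condition $Z'(0)=0$ fixes $\ell=0$ at
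$z=T\sqrt\alpha/(1+\sqrt\alpha)$. As a function of $z/T$, the product $T\ell$ is
then independent of both $T$ and $v_2$.

\section{The phases without retrieval}

By (\ref{trial}), $m=c=0$ is always a strict local minimum of $f$. As $\cD$ is
bounded, it is the global minimum when $u_4,v_4,w_4$ are small enough, locally
uniformly in $(T,v_2)$. We now study this state, for which $h=0$ and $q_0=0$.

\subsection{The border of the paramagnet}

The paramagnet is $x\equiv1$. It is admissible for $T>\max(1,v_2)$. With
$\phi(t)=t-\log(1+t)$, its function $G$ is
\begin{equation}\label{GP}
G_{\rm P}(q)=\alpha\,\phi\Big(\frac q{T-1}\Big)
+\alc\,\phi\Big(\frac{q^2}{T_2-1}\Big)-\phi(-q).
\end{equation}
This decreases with $T$. Let $T_c(v_2)$ be the least $T>\max(1,v_2)$ for which
$G_{\rm P}\le0$ on $[0,1)$. We further define $\Tsg=1+\sqrt\alpha$ and
\begin{equation}\label{vstar}
v_*=\frac{b_*\Tsg}{1+b_*},\qquad
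b_*=\min_{0<q<1}\ \frac1{q^2}\,
\phi^{-1}\Big(\frac{\phi(-q)-\alpha\,\phi(q/\sqrt\alpha)}{\alc}\Big),
\end{equation}
where $\phi$ is inverted on $[0,\infty)$. For positive arguments,
$\phi(t)\le t^2/2$ and $\phi(-q)\ge q^2/2+q^3/3$. The minimized function is
therefore at least $\sqrt{2/(3\alc q)}$, and it diverges at both ends. So
$0<v_*<\Tsg$.

\subsection{The three glasses}

\begin{theorem}\label{T3}
Fix any $0<\alc\le\alpha$, and let $m=c=0$.
\begin{enumerate}
\item[(a)] The state is paramagnetic if and only if $T\ge T_c$. One has
$T_c=\Tsg$ for $v_2\le v_*$, and $T_c>\Tsg$ for $v_2>v_*$.
\item[(b)] For $v_2<v_*$ the phase just below $T_c$ is FRSB, and $q_d\to0$ as
$T\uparrow T_c$.
\item[(c)] For $v_2>v_*$ the phase is 1RSB for all $\Tsg\le T<T_c$, and $q_d$
stays away from zero as $T\uparrow T_c$.
\item[(d)] The 1-FRSB phase fills a nonempty open set of the $(v_2,T)$ plane.
Every path in the region $T<T_c$ that leads from FRSB to 1RSB crosses it.
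\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim is the criterion of Lemma~\ref{L1}. The $q^2$ term of
(\ref{GP}) shows that $T_c\ge\Tsg$. At $T=\Tsg$, the condition $G_{\rm P}\le0$
means $0<v_2/(\Tsg-v_2)\le b_*$, that is, $v_2\le v_*$.

(b) At $T=\Tsg$ one has $G_{\rm P}<0$ on $(0,1)$. As $T\uparrow\Tsg$,
Lemma~\ref{L1} shows that $q_d$ stays away from 1 and that $G\to G_{\rm P}$
locally uniformly. Since $G(q_d)=G(0)=0$, it follows that $q_d\to0$. A gap
would contain a point $q_*<q_d$ with $D<0$. But the first term of (\ref{D}) is
at least $1/q_d$, while the others remain bounded. So there is no gap close to
$\Tsg$. By (a), $q_d>0$.

(c) Here $I_1(0)<1$, so $J_1(0)>\sqrt\alpha\,I_1(0)$ and $Z'(0)<0$. Hence
$q_1=0$, and the support is $\{0,q_d\}$ by Theorem~\ref{T2}. At $T_c$ one still
has $Z'(0)<0$, and $Z'$ converges locally uniformly as $T\uparrow T_c$. So $Z<0$
on a fixed interval $(0,\delta)$, which gives $q_d\ge\delta$.

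(d) The region $T<T_c$ is open and connected. The 1RSB set is closed in it,
because a weak limit of measures with two atoms has at most two atoms. The FRSB
set is closed too. Indeed, in a limit of FRSB solutions $Z$ vanishes on all of
$[0,q_d]$, which excludes a gap by Lemma~\ref{L2}(a). The two sets are
disjoint, and nonempty by (b) and (c). Hence they cannot cover the region, nor
any path that joins them. By Theorem~\ref{T2}, the remainder is 1-FRSB.
\end{proof}

Part (b) confirms the scenario of ref.~N. The transition in (c) cannot be seen
in an expansion in small overlaps.

\section{The retrieval region}

\subsection{The criterion}

For $0<q<1$ with $T-1+q>0$ and $T_2-1+q^2>0$, define
\begin{equation}\label{g}
g(q)=\frac{q(1-q)}{T-1+q}\Big[1-\frac{\alpha(1-q)^2}{(T-1+q)^2}
-\frac{2\alc q^2(1-q)^2}{(T_2-1+q^2)^2}\Big],\qquad g_*(T)=\max_qg(q).
\end{equation}
The function $g$ is positive near $q=1$, and its upper limit is nonpositive at
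both ends of its domain. So $g_*$ is positive and attained.

\begin{theorem}\label{T4}
Let $T>0$, let $u_4,v_4\ge0$ be arbitrary, and let
\begin{equation}\label{w}
0\le w_4<\min\Big(\tfrac34\sqrt{3\alpha},\ v_2\sqrt{3\alc/2}\Big).
\end{equation}
A retrieval state exists if and only if $u_4\,g_*(T)>1$.
\end{theorem}

For $w_4=0$ and a fixed ratio $\alc/\alpha$, retrieval is thus possible exactly
for $\alpha$ below the storage capacity
\begin{equation}\label{cap}
\alpha_R(T)=\sup_q\
\frac{1-\dfrac{T-1+q}{u_4\,q(1-q)}}
{\dfrac{(1-q)^2}{(T-1+q)^2}+\dfrac{2(\alc/\alpha)\,q^2(1-q)^2}{(T_2-1+q^2)^2}} .
\end{equation}

The expression (\ref{g}) is what replica symmetry predicts. Two things must be
shown: that no state with broken symmetry does better, and that the symmetric
solution at the maximum of $g$ is exact. Both follow from a function $M(q)$ that
interpolates, along the support of $x$, between the true state and the symmetric
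curve $g$.

\subsection{An interpolating function}

For an admissible $x$ and $q>0$, let
\begin{equation}\label{M}
y=\frac{J_1}{I_1},\quad\theta=\frac\alpha{y^2},\quad
\eta=\frac{2\alc q^2I_1^2}{J_2^2},\quad
\Gamma=1-\theta-3\eta,\quad M=\frac qy\,(1-\theta-\eta).
\end{equation}
For $q\ge q_d$ one has $M(q)=g(q)$. Let $x$ be a maximizer at $(m,c)$ with
$m\ne0$. Then $q_0>0$ and $y(q_0)=K_1$, and the equation $Z(q_0)=0$ reads
\begin{equation}\label{M0}
K_1M(q_0)=m^2+2q_0c^2\,\frac{I_1(0)^2}{I_2(0)^2}.
\end{equation}
Since $J_2$ is nondecreasing, $r\ge q^2/J_2^2$. So (\ref{Z1}) gives
$I_1^2Z'\ge-\Gamma$, and in particular
\begin{equation}\label{Gam}
Z'(q)\le0\quad\Longrightarrow\quad\Gamma(q)\ge0 .
\end{equation}

Where $x>0$, we use the logarithmic slopes
\[
A=\frac{xq}{I_1},\qquad B=\frac{xq}{J_1},\qquad C=\frac{2xq^2}{J_2}.
\]
Then $\theta=\alpha B^2/A^2$ and $\eta=\alc C^2/(2A^2)$, and
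\begin{equation}\label{logder}
\frac{\d\log(q/y)}{\d\log q}=1-A-B,\quad
\frac{\d\log\theta}{\d\log q}=-2(A+B),\quad
\frac{\d\log\eta}{\d\log q}=2(1-A-C).
\end{equation}
From $\alc\le\alpha$ and $C^2(B-C)\le B^3$ we get
\begin{equation}\label{pos}
\theta(A+B)+\lambda\,\eta\,(C-B)>0\qquad\text{for }0\le\lambda\le1 .
\end{equation}

\begin{lemma}\label{L3}
At a point $q>0$ with $x>0$, $\Gamma\ge0$ and $Z''\ge0$, one has $A+B<1$.
\end{lemma}

\begin{proof}
Multiplied by $q^3x^2/2$, the inequality $Z''\ge0$ becomes
$A^3+\alpha B^3+\alc C^3\le\frac32\alc C^2$. From $\Gamma\ge0$ we have
$A^2\ge\frac32\alc C^2$. The inequality of the arithmetic and geometric means
gives $B^3+C^3\ge3\cdot4^{-1/3}BC^2>\frac32BC^2$. The left side therefore
exceeds $\frac32\alc C^2(A+B)$.
\end{proof}

\begin{lemma}\label{L4}
Let $q_0\le a<b<1$ with $a>0$. Suppose that
$\rho(q)=q\,y(a)/(a\,y(q))\ge1$ on $[a,b]$, and that $\rho(b)=1$ or
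$\Gamma(b)\ge0$. Then $M(b)>M(a)$.
\end{lemma}

\begin{proof}
Let $\nu=\theta+\eta/\rho^2$. By (\ref{logder}) and (\ref{pos}),
\[
q\nu'=-2\theta(A+B)-2\rho^{-2}\eta\,(C-B)<0 ,
\]
so $\nu(b)<\nu(a)$. If $\Gamma(b)\ge0$, the function
$t\mapsto t(1-\theta(b)-\eta(b)t^2)$ increases on $[0,1]$. Comparing $t=1$ with
$t=1/\rho(b)$ gives $\rho(1-\theta-\eta)\ge1-\nu$ at $b$. For $\rho(b)=1$ this
is an equality. In both cases,
\[
\frac{y(a)}aM(b)\ge1-\nu(b)>1-\nu(a)=\frac{y(a)}aM(a).\qedhere
\]
\end{proof}

\subsection{Comparison with the symmetric solution}

\begin{lemma}\label{L5}
For $x=x_h$ with $h_1\ne0$, one has $M(q_0)\le g(q_d)$. The inequality is strict
unless $x$ is replica symmetric.
\end{lemma}

\begin{proof}
Let $q_0<q_d$. On $(q_0,q_1)$ one has $Z'=Z''=0$, so $q/y$ increases there by
(\ref{Gam}) and Lemma~\ref{L3}. If there is a gap $(q_1,q_d)$, Appendix B shows
that $y(q_d)/q_d\le y(q_1)/q_1$. As $y=T/I_1-1$ is convex on the gap, it follows
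that $y(q)/q\le y(q_1)/q_1$ throughout it. By Theorem~\ref{T2} this covers
$[q_0,q_d]$. Also $\Gamma(q_d)\ge0$. Lemma~\ref{L4} now gives
$M(q_0)<M(q_d)=g(q_d)$.
\end{proof}

\begin{lemma}\label{L6}
Let $\hat q$ maximize $g$, and let $\hat m^2=g_*\,(T-1+\hat q)/(1-\hat q)$. The
unit step at $\hat q$ is a maximizer in (\ref{f}) at $(\hat m,0)$, and it has
$K_1=\hat m^2/g_*$.
\end{lemma}

\begin{proof}
Let $x$ be this step, so that $M=g$ on $[\hat q,1)$. By (\ref{logder}),
\[
y\,g'=\Gamma\,(1-A-B)+2\theta(A+B)+2\eta(C-B).
\]
With (\ref{pos}), this gives $\Gamma\,(1-A-B)<0$ at $\hat q$.

Suppose that $A+B<1$ at $\hat q$. Then $q/y$ first increases, and it tends to
zero as $q\to1$. Let $b>\hat q$ be the first point where it returns to its value
at $\hat q$. Lemma~\ref{L4} gives $g(b)>g(\hat q)$, which is impossible. So
$A+B>1$ and $\Gamma>0$ at $\hat q$. The inequality $A+B>1$ means $qy'-y>0$. As
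$y$ is convex on $[\hat q,1)$, it holds on that whole interval.

Take $h=(\hat m/(1-\hat q),0)$. Then $Z(\hat q)=0$ and
$Z'(\hat q)=-\Gamma/I_1^2<0$. On $[0,\hat q]$ the function $Z$ is convex, so
$Z'<0$ there. At a first zero of $Z'$ beyond $\hat q$ one would have $Z''\ge0$
and $\Gamma\ge0$, hence $A+B<1$ by Lemma~\ref{L3}. So there is no such zero, and
$G$ is maximal at $\hat q$. Lemma~\ref{L1} and Theorem~\ref{T1}(a) complete the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

First let $u_4g_*\le1$. Take $(m,c)\in\cD$ with $m\ne0$, and a maximizer $x$.
Lemma~\ref{L5} gives $M(q_0)\le g_*$. By (\ref{M}) we also have
\[
M(q_0)\le q_0\max_{y>0}\frac{1-\alpha/y^2}y=\frac{2q_0}{3\sqrt{3\alpha}} .
\]
Using these two bounds, then (\ref{w}), and finally $I_2\le2I_1$ in (\ref{M0}),
we obtain
\[
(u_4m^2+w_4c^2)\,M(q_0)\le m^2+\tfrac12q_0c^2\le K_1M(q_0).
\]
Since $M(q_0)>0$, it follows that $K_1\ge u_4m^2+w_4c^2$. Equality requires
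$c=0$ and a replica symmetric $x$ located at a maximum of $g$. This can happen
for only finitely many $m$.

By (\ref{f}), $f+W$ is convex in $m^2$. By (\ref{trial}),
$2\,\partial f/\partial(m^2)=K_1-u_4m^2-w_4c^2$ almost everywhere. So $f$
strictly increases with $m^2$ at every fixed $c$, and there is no retrieval
state.

Now let $u_4g_*>1$. At the point $(\hat m,0)$ of Lemma~\ref{L6}, one has
$K_1<u_4\hat m^2$. By (\ref{trial}), $f(\bar m,0)>f(\hat m,0)$ for $\bar m$
slightly below $\hat m$. Since $f(m,0)\to\infty$ as $m\to1$, this function has a
local minimum in $(\bar m,1)$.

It remains to check the $c$ direction. At any $(m,0)$ with $m\ne0$,
eq.~(\ref{Gam}) gives $\eta(q_0)\le1/3$, and (\ref{M0}) gives $q_0\ge m^2$.
Hence
\[
K_2\ge v_2\sqrt{6\alc}\;q_0\,\frac{I_1(0)}{I_2(0)}\ge v_2\sqrt{3\alc/2}\;m^2 .
\]
Then (\ref{trial}) yields
\[
f(m,c)-f(m,0)\ge\tfrac12\big(v_2\sqrt{3\alc/2}-w_4\big)m^2c^2-\tfrac14v_4c^4 .
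\]
By (\ref{w}), the local minimum is therefore also one in the $(m,c)$ plane.
\qed

\subsection{Low temperatures and re-entrance}

For simplicity we set $w_4=0$ here. In the variable $y$, with $q=1-T/(1+y)$,
\begin{equation}\label{gy}
g=\frac qy\Big[1-\frac\alpha{y^2}-\frac{2\alc v_2^2q^2}{(1+y-v_2-v_2q)^2}\Big].
\end{equation}
As $T\to0$ one has $q\to1$ uniformly in $y$. Where $g>0$, both denominators stay
away from zero, and $g\le1/y$. So $g_*$ tends to the maximum of (\ref{gy}) at
$q=1$, taken over $y>\max(0,2v_2-1)$.

For $v_2=\frac12$, this maximum lies at $y^2=3\bar\alpha$, where
$\bar\alpha=\alpha+\alc/2$. The threshold is $\bar\alpha=4u_4^2/27$, at which
$y=2u_4/3$. This is the value found in ref.~N for $c=0$; it is thus exact as
$T\to0$. However, it need not be the largest capacity. At that point,
\[
\frac{\partial g}{\partial q}=\frac1{y^3}\Big(2\alpha-\frac{\alc}{2y}\Big),
\]
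which is negative for $u_4<3\alc/(8\alpha)$. In that range, a small temperature
strictly raises the capacity.

The effect is stronger for $\frac12<v_2<1$ and $0<u_4\le2v_2-1$. The limit of
$g_*$ is then below $1/(2v_2-1)$. So, at any positive load, there is no
retrieval state at sufficiently low temperature. On the other hand, fix
$2-1/v_2<T<1$ and choose $y=\sqrt{3\alpha}$ in (\ref{gy}). As $\alpha\to0$, the
last term vanishes and $g\to\infty$. Hence at small load retrieval is possible
at intermediate temperatures, and it is lost on cooling. In the Ising model,
numerical work finds no re-entrance once symmetry breaking is included
\cite{Num}. Here it is an exact property.

\subsection{States with both a pattern and a correlation}

Ref.~N reports stable symmetric states with $m\ne0$ and $c\ne0$ for moderate
$w_4$. For $w_4^2<u_4v_4$, such states are not local minima. Consider a
symmetric maximizer that satisfies the criterion of Lemma~\ref{L1} strictly,
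meaning that $Z'(q_0)<0$ and that $q_0$ is the only maximum of $G$. Move along
the line in the $(m^2,c^2)$ plane on which the right side of (\ref{M0}) is
constant. This changes $Z$ by a small affine function that vanishes at $q_0$, so
the same $x$ remains a maximizer. On the line, $f+W$ is therefore affine. But
$W$ is a positive definite quadratic form in $(m^2,c^2)$, so $f$ is strictly
concave there.

\section{Discussion and outlook}

The free energy of the spherical Hopfield model with structured patterns has
been established, and its order parameter classified for all couplings. The
structure produces the same list of glasses that Crisanti and Leuzzi found in
the $2+p$ model \cite{CL}. Symmetry breaking does not move the border of the
retrieval region, because the function $M$ is larger at the top of the support
than at the bottom.

Some questions remain. We have named the phases after the optimizer $x(q)$, and
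have not identified it with the law of the overlap in the Gibbs measure. The
borders of the mixed phase are fixed by Lemma~\ref{L1} and eq.~(\ref{ODE}), but
not in closed form. When $w_4$ exceeds the bound (\ref{w}), a condensed
correlation may support the pattern. Theorems \ref{T1}--\ref{T3} still hold
there, but the capacity is not determined by our argument. It would also be
interesting to know whether Theorem~\ref{T2} extends to structures in triplets
and quartets of spins, which were proposed in ref.~N.

\appendix

\section{Derivation of the free energy}

\subsection{The multi-species formula}

We use \cite[Theorem 1.1]{CM}, in the form given by \cite[Theorem 2.3 and
Remark 2.4]{CIM}. Consider a product of spheres with dimensions $N_k$, where
$N_k/N\to\lambda_k>0$, carrying the uniform probability measure. Let $X$ be a
centered Gaussian field with covariance $N\mathcal C$. Here $\mathcal C$ is a
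polynomial in the normalized overlaps of the species, with nonnegative
coefficients and no constant term; it need not be convex. Then
\begin{equation}\label{CSf}
\lim_{N\to\infty}\frac1N\,\mathbb E\log\int e^X=\frac12\inf\Big\{
\sum_k\lambda_k\Big[\int_0^{a_*}\frac{\d\gamma_k}{\Delta_k}
+\log\Delta_k(a_*)\Big]+\int_0^1x\,\d\mathcal C(\gamma)\Big\},
\end{equation}
where $\Delta_k(a)=\int_a^1x\,\d\gamma_k$. The infimum runs over distribution
functions $x(a)$ on $[0,1]$ and nondecreasing Lipschitz paths $\gamma_k(a)$ from
0 to 1, such that $x(a_*)=1$ and all $\gamma_k(a_*)<1$ for some $a_*$. In
\cite{CIM} one has $\sum_k\lambda_k=1$, and the parametrization of the path is
fixed. The form (\ref{CSf}) follows by rescaling $N$ and reparametrizing.

\subsection{Concentration}

Let $\Omega_N$ be the event that $\sum_\mu m_\mu^2\le L$ and
$\sum_\mu c_\mu^2\le L$ for all $\sigma$. By the standard net bound for the norm
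of a Gaussian matrix or 3-tensor, its complement has exponentially small
probability when $L$ is large. On $\Omega_N$, the logarithm of each unrestricted
partition function below is a Lipschitz function of the disorder, with constant
$O(\sqrt N)$. Extend it to a globally Lipschitz function and apply Gaussian
concentration. It follows that deviations of order $N$ have exponentially small
probability. In particular, convergence in probability of these free energies
implies almost sure convergence.

\subsection{Removing the hidden units}

Let $H_0=-\frac N2\sum_{\mu\ge2}(m_\mu^2+v_2c_\mu^2)$. We first show that,
almost surely,
\begin{equation}\label{Phi}
\frac1N\log\int e^{-H_0/T+N(h_1m_1+h_2c_1)}\d\sigma\ \to\
\Phi(h)=\frac12\min_xP_h[x].
\end{equation}
Linearize the squares with standard Gaussian vectors
$\tau_1\in\mathbb R^{p-1}$ and $\tau_2\in\mathbb R^{p_c-1}$. As in \cite{CCM},
we treat their radii as variables, and denote their squared norms per component
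by $R_1$ and $R_2$. At fixed radii, the exponent is a Gaussian field on three
spheres. Up to $o(N)$, its covariance is
\[
N\big(h_1^2q+h_2^2q^2+\alpha\,r_1q/T+\alc\,r_2q^2/T_2\big),
\]
where $q$ is the spin overlap and $r_i\in[-R_i,R_i]$ are the overlaps of the
$\tau_i$. On $\Omega_N$, the exponent divided by $N$ is uniformly Lipschitz in
$\sqrt{R_1}$ and $\sqrt{R_2}$. So Laplace's method applies to the radii. Their
Gaussian weights add $\frac\alpha2(1-R_1+\log R_1)$ and
$\frac{\alc}2(1-R_2+\log R_2)$ to (\ref{CSf}), and the result is to be maximized
over $R_1,R_2>0$.

Each hidden species thus contributes $\alpha/2$, respectively $\alc/2$, times
\[
\Sigma=1-R+\int_0^{a_*}\frac{\d r}\Delta+\log\Delta(a_*)
+\int_0^1x\,\d(r\varphi),\qquad\Delta(a)=\int_a^1x\,\d r .
\]
Here $r(a)$ increases from 0 to $R$, and $\varphi(a)$ equals $q(a)/T$,
respectively $q(a)^2/T_2$. For $b>\int_0^1x\,\d\varphi$, let
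\[
J(a)=b-\int_a^1x\,\d\varphi,\qquad\Lambda(b)=\int_0^1\frac{\d\varphi}J-\log b .
\]
We claim that
\begin{equation}\label{dual}
\inf_r\Sigma=\min_b\,[(b-1)R+\Lambda(b)].
\end{equation}

Integration by parts gives
$\int x\,\d(r\varphi)=bR+\int(\Delta\,\d\varphi-J\,\d r)$. Put $t=J\Delta$, and
use that $x=1$ on $[a_*,1]$. With $\phi$ as in section 4, this leads to
\begin{equation}\label{id}
\Sigma-(b-1)R-\Lambda(b)=\int_0^{a_*}\d Y-\phi\big(t(a_*)-1\big),\qquad
\d Y=(t-1)\Big(\frac{\d\varphi}J-\frac{\d r}\Delta\Big).
\end{equation}
Note that $\d\phi(t-1)=x\,\d Y$.

Given $r$, choose $b$ so that $t(0)=1$. Then $\d Y=0$ where $x=0$. For
$\delta>0$ the function $1/(x+\delta)$ is nonincreasing, and $\phi\ge0$.
Integrating by parts,
\[
\int_0^{a_*}\frac x{x+\delta}\,\d Y=\int_0^{a_*}\frac{\d\phi(t-1)}{x+\delta}
\ge\frac{\phi(t(a_*)-1)}{1+\delta}.
\]
Letting $\delta\to0$ shows that (\ref{id}) is nonnegative. This is the lower
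bound in (\ref{dual}).

Conversely, $\Lambda$ is convex, and
\[
-\Lambda'(b)=\int_0^{a_*}\frac{\d\varphi}{J^2}+\frac1{J(a_*)}\ge\frac1{J(0)}
\]
decreases from $\infty$ to 0. So the minimum in (\ref{dual}) is attained where
$-\Lambda'(b)=R$. For this $b$, take $\d r=\d\varphi/J^2$ on $[0,a_*]$, and
continue $r$ linearly to $r(1)=R$. Then $t=1$ on $[0,a_*]$, and (\ref{id})
vanishes. This proves (\ref{dual}).

We may now use $q$ itself as the parameter. The limit in (\ref{Phi}) becomes
$\frac12\sup_{R_1,R_2}\inf_{x,b_1,b_2}\mathcal L$, where
\begin{align*}
\mathcal L={}&\int_0^1\Big[\frac1{I_1}-\frac1{1-q}+\frac\alpha{b_1T-I_1}
+\frac{2\alc q}{b_2T_2-I_2}\Big]\d q+h_1^2I_1(0)+h_2^2I_2(0)\\
&+\alpha[(b_1-1)R_1-\log b_1]+\alc[(b_2-1)R_2-\log b_2].
\end{align*}
The choice $b_1=b_2=1$ bounds this limit above by $\Phi(h)$. For the lower
bound, note that $\mathcal L$ is jointly convex in $(x,b_1,b_2)$. Choose the
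$R_i>0$ such that $\partial\mathcal L/\partial b_i=0$ at $(x_h,1,1)$. This point
then satisfies all first order conditions, so it is a global minimum of
$\mathcal L$. Hence (\ref{Phi}) holds.

\subsection{Fixing the magnetization and the correlation}

The function $\Phi$ is convex, being a limit of convex functions. By
Lemma~\ref{L1} it is differentiable, with $\nabla\Phi=(h_1I_1(0),h_2I_2(0))$
evaluated at $x_h$. Exchanging two suprema, its Legendre transform is
\[
\Phi^*(m,c)=\frac12\sup_x\Big\{\frac{m^2}{I_1(0)}+\frac{c^2}{I_2(0)}-S[x]\Big\}.
\]

For the unit step at $q\to1$, one has $S=q/(1-q)+\log(1-q)+O(1)$. So
$\Phi^*=\infty$ outside $\cD$. By lower semicontinuity, it diverges at the
boundary.

For any $x$, let $Q=\int_0^{1-\eps}\d q/I_1$. Then $S\ge Q+\log\eps$ and
$1/I_1(0)\le Q/(1-\eps)$. Since $I_2(0)=2\int_0^1I_1$, the Cauchy--Schwarz
inequality gives $2/I_2(0)\le Q/(1-\eps)^2$. Taking $\eps$ small shows that
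$\Phi^*$ is finite on $\cD$.

Each point of the open set $\cD$ is therefore of the form $\nabla\Phi(h)$. The
maximizers $x$ correspond to the joint minimizers $(x,h)$ of
$P_h[x]-2h_1m-2h_2c$. By the convexity of $\Phi$, these are the pairs $(x_h,h)$
with $\nabla\Phi(h)=(m,c)$. This proves Theorem~\ref{T1}(a).

By convexity, (\ref{Phi}) holds almost surely for all $h$ at once. The
G\"artner--Ellis theorem \cite{DZ} then shows that $(m_1,c_1)$, under the weight
$e^{-H_0/T}\d\sigma$, obeys a large deviation principle with rate $\Phi^*$. Let
$H_1$ be the Hamiltonian (\ref{H}) with $W$ kept only for $\mu=1$. As
$(m_1,c_1)$ is bounded on $\Omega_N$, Varadhan's lemma gives statements (b) and
(c) for $H_1$, without the constraints on $\mu\ge2$.

\subsection{The other patterns}

Rotations of the patterns $\mu\ge2$ among themselves, done separately for the
vectors and for the matrices, preserve $H_1$, $\Omega_N$ and the law of the
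disorder. Consider the Gibbs measure of $H_1$, restricted to the window for
$(m_1,c_1)$ and averaged over the disorder in $\Omega_N$. Under it, the vectors
$(m_\mu)_{\mu\ge2}$ and $(c_\mu)_{2\le\mu\le p_c}$ are rotation invariant, with
squared norms at most $L$. The probability that one of their components reaches
$\eps$ is thus exponentially small. So the constraints on $\mu\ge2$ do not change
the free energy. When they hold, $|H-H_1|=O(\eps^2N)$. This proves (b).

Since $W\ge0$, the partition function of $H$ is at least that of $H_1$. For the
converse, fix $\sigma$. On $\Omega_N$, at most $2L/\eps^2$ patterns have
$|m_\mu|\ge\eps$ or $|c_\mu|\ge\eps$. Let $\mathbf m$ and $\mathbf c$ be the
vectors $(m_\mu)$ and $(c_\mu)$ restricted to these patterns. The coefficients
of $W$ are nonnegative, so
\[
\sum_\mu W(m_\mu,c_\mu)\le W(|\mathbf m|,|\mathbf c|)+O(\eps^2)
\le W\Big(\sum_\mu e_\mu m_\mu,\sum_\mu e'_\mu c_\mu\Big)+O(\eps).
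\]
Here $e\in\mathbb R^p$ and $e'\in\mathbb R^{p_c}$ are suitable members of fixed
$\eps$-nets of the unit vectors with at most $2L/\eps^2$ nonzero components.
These nets have a size polynomial in $N$.

For each pair $(e,e')$, the resulting partition function has the same law as
that of $H_1$, by rotation invariance. Exponential concentration and a union
bound show that the two free energies differ by $O(\eps)$. This proves (c).

\section{The inequality across a gap}

Let $(a,b)$ be a gap of $x_h$ with $a>0$, on which $x=\kappa$. We show that
$y(b)/y(a)\le b/a$. Define
\[
t_1=\frac{I_1(a)}{I_1(b)},\qquad t_2=\frac{J_1(b)}{J_1(a)},\qquad
t_3=\frac{J_2(b)}{J_2(a)} .
\]
All three exceed 1, and $y(b)/y(a)=t_1t_2$. We use the functions
\[
\epsilon(t)=\frac{t-1}{t+1},\qquad\omega(t)=\frac{(t-1)^2}t,\qquad
\chi(t)=\frac12\Big(t-\frac1t\Big)-\log t .
\]

On the gap, $I_1$ and $J_1$ are affine in $q$, and
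$r(q)-r(a)=\kappa^{-1}[1/J_2(a)-1/J_2(q)]$. Multiplying $Z(b)-Z(a)=0$ by
$\kappa^2(b-a)$ gives
\[
\omega(t_1)=\alpha\,\omega(t_2)+\frac{2b}{a+b}\,\alc\,\omega(t_3)
+2\kappa^2(b-a)^2\big[h_2^2+\alc r(a)\big].
\]
From $r(a)\ge a^2/J_2(a)^2$ we get
\[
\kappa^2(b-a)^2r(a)\ge\frac{a^2(t_3-1)^2}{(a+b)^2}
\ge\frac{a^2\,\omega(t_3)}{(a+b)^2}.
\]
Since $a^2+ab+b^2\ge\frac34(a+b)^2$, it follows that
\begin{equation}\label{B1}
\omega(t_1)\ge\tfrac32\,\alc\,\omega(t_3).
\end{equation}

By (\ref{gap}), the combination $\frac12(b-a)[Z(a)+Z(b)]-\int_a^bZ$ also
vanishes. Affine terms of $Z$ drop out of it. The terms of (\ref{Z}) with $I_1$,
$J_1$ and $r$ contribute $\kappa^{-2}$ times, respectively,
\[
-\chi(t_1),\qquad-\alpha\chi(t_2),\qquad
\alc\Big[\frac b{a+b}\,\omega(t_3)-(t_3-1-\log t_3)\Big].
\]
With $t-1-\log t=\frac12\omega+\chi$, this yields
\begin{equation}\label{B2}
\chi(t_1)+\alpha\chi(t_2)+\alc\chi(t_3)
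=\tfrac12\,\alc\,\epsilon(b/a)\,\omega(t_3).
\end{equation}

In terms of $\epsilon=\epsilon(t)$, one has
$\omega=4\sum_{n\ge1}\epsilon^{2n}$ and
$\chi=\sum_{n\ge1}\frac{4n}{2n+1}\epsilon^{2n+1}$. So
$\chi\ge\frac13\epsilon\,\omega$ for $t\ge1$, and (\ref{B1}) gives
\begin{equation}\label{B3}
\chi(t_1)\ge\tfrac12\,\alc\,\epsilon(t_1)\,\omega(t_3).
\end{equation}
Next, $\chi'=\frac12\epsilon\,\omega'$. As a function of $t_3\ge1$, the quantity
$\chi(t_2)+\chi(t_3)-\frac12\epsilon(t_2)\omega(t_3)$ is therefore minimal at
$t_3=t_2$. There it equals $2\chi-\frac12\epsilon\,\omega\ge0$. With
$\alpha\ge\alc$, we obtain
\begin{equation}\label{B4}
\alpha\chi(t_2)+\alc\chi(t_3)\ge\tfrac12\,\alc\,\epsilon(t_2)\,\omega(t_3).
\end{equation}
Inserting (\ref{B3}) and (\ref{B4}) in (\ref{B2}) gives
\[
\epsilon(b/a)\ge\epsilon(t_1)+\epsilon(t_2)\ge
\frac{\epsilon(t_1)+\epsilon(t_2)}{1+\epsilon(t_1)\epsilon(t_2)}
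=\epsilon(t_1t_2).
\]
As $\epsilon$ is increasing, $b/a\ge t_1t_2$, which is the claim. \qed

\end{document}
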